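\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\Hol}{\mathcal{H}(\mathbb{D})}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Hankel forms and factorization of dyadic blocks]{Two weight inequality for Hankel forms via factorization of dyadic blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Duan, R\"atty\"a, Wang and Wu which describes the bounded small Hankel operators $h^\nu_f:A^p_\om\to A^q_\nu$ when $\om$ and $\nu$ are two-sided doubling weights. The symbol is cut into dyadic blocks. Sufficiency is then H\"older's inequality on the circle, and necessity follows by factoring one polynomial for each block. No atomic decomposition, Bergman kernel estimate, projection theorem or Khinchine inequality is needed. The method covers all $0<p,q<\infty$ and also yields the weak factorization $A^q_\eta=A^{p_1}_\om\odot A^{p_2}_\nu$.
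\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\nu$ be a radial weight on the unit disc $\D$, and let $B^\nu_z$ be the reproducing kernel of the Bergman space $A^2_\nu$. The small Hankel operator with symbol $f\in A^1_\nu$ is
$$
h^\nu_f(g)(z)=\int_\D f(\zeta)\overline{g(\zeta)B^\nu_z(\zeta)}\,\nu(\zeta)\,dA(\zeta),\quad g\in H^\infty,\quad z\in\D.
$$
Duan, R\"atty\"a, Wang and Wu \cite{DRWW} determined when $h^\nu_f:A^p_\om\to A^q_\nu$ is bounded, for two unrelated doubling weights $\om$ and $\nu$. The purpose of this note is to prove their result, with its norm estimates, from textbook facts on Fourier series and integral means. The principal case $1<q<p<\infty$ is settled in Sections~\ref{sec:blocks} and~\ref{sec:main}. The later sections obtain the weak factorization and all other exponents from the same lemmas.

The unweighted problem was studied by Bonami and Luo \cite{BL}, and that for standard weights by Pau and Zhao \cite{PZ}. For $\om=\nu$ and $q>1$ there are short arguments, due to Korhonen and R\"atty\"a \cite{KR} and to Eskandari and Per\"al\"a \cite{EP}. These rest on duality theorems and on a strong factorization theorem of Horowitz type in which both factors carry the same weight. The recent treatments of Bergman--Orlicz spaces with one doubling weight by Li and Zeng \cite{LZ}, of the polydisc by Li and Wang \cite{LW}, and of tent spaces in \cite{Tent} all start from an atomic decomposition.

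Some definitions are needed for the statements. A radial weight is a non-negative $\om\in L^1(\D)$ with $\om(z)=\om(|z|)$, and we assume that $\wh\om(z)=\int_{|z|}^1\om(r)\,dr$ is positive on $\D$. The space $A^p_\om$ consists of the analytic functions $g\in\Hol$ with $\|g\|^p_{A^p_\om}=\int_\D|g|^p\om\,dA<\infty$, where $dA$ is the normalized area measure. We write $\om\in\DDD$ if there are $C_1,C_2,K>1$ such that
$$
C_1\,\wh\om\Big(1-\frac{1-r}{K}\Big)\le\wh\om(r)\le C_2\,\wh\om\Big(\frac{1+r}2\Big),\quad 0\le r<1.
$$
By $\|h^\nu_f\|=\|h^\nu_f\|_{A^p_\om\to A^q_\nu}$ we mean the least $C\in[0,\infty]$ such that $\|h^\nu_f(g)\|_{A^q_\nu}\le C\|g\|_{A^p_\om}$ for all $g\in H^\infty$. If it is finite, the operator is called bounded and is extended to $A^p_\om$ by density, as in \cite{DRWW}. The constants implied by $\lesssim$ and $\asymp$ may depend on the weights, the exponents and the order $n$ of the derivative. The compared quantities are allowed to be infinite. Finally, $1/p+1/p'=1$.

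The main result is \cite[Theorem~1]{DRWW}. Here and below, $f\in A^1_\nu$ replaces the stronger logarithmic integrability assumed in that paper.

\begin{theorem}\label{t1}
Let $1<q<p<\infty$, $s=\frac{pq}{p-q}$ and $\om,\nu\in\DDD$. There is an $N=N(\om,\nu,p,q)\in\N$ such that, for each fixed $n\ge N$ and all $f\in A^1_\nu$,
\begin{equation}\label{main}
\|h^\nu_f\|^s_{A^p_\om\to A^q_\nu}\asymp
\int_\D|f^{(n)}(z)|^s(1-|z|)^{ns}\left(\frac{\wh\nu(z)}{\wh\om(z)}\right)^{\frac p{p-q}}\frac{\wh\om(z)}{1-|z|}\,dA(z)
+\sum_{i=0}^{n-1}|f^{(i)}(0)|^s.
\end{equation}
In particular, the operator is bounded precisely when the integral converges for one, and then for every, $n\ge N$.
\end{theorem}

The proof in \cite{DRWW} uses norm estimates for $B^\nu_z$, weighted inequalities for Bergman projections, the resulting dualities, Khinchine's inequality and both directions of an atomic decomposition. We replace these by one observation. A polynomial with frequencies of size $2^k$ has a zero of order comparable to $2^k$ at the origin. If it is factored in the manner of F.~Riesz and this zero is shared equally, then both factors are negligible where $1-|z|$ is much larger than $2^{-k}$. Sums of such factors can therefore be estimated in Bergman norms by the triangle inequality.

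The remaining ingredients are known ideas, although we prove what we use. Descriptions of Bergman norms by blocks go back to Mateljevi\'c and Pavlovi\'c \cite{MP}. For doubling weights see Pel\'aez and R\"atty\"a \cite{PR}, and Pel\'aez and de la Rosa \cite{PdR}, who also treat smooth blocks and moment multipliers. Cutting a Hankel symbol into dyadic blocks is familiar from the work of Peller \cite{Peller} and of Janson, Peetre and Semmes \cite{JPS}. Averaging a product of two sums over signs is applied to atoms in \cite{LW,Tent}. The point here is to apply it to Riesz factors of whole blocks, so that no atoms are required.

The same observation gives \cite[Theorem~2]{DRWW} without passing through Hankel operators. The weak product $A\odot B$ is the space of sums $\sum_ig_ih_i$ with $\sum_i\|g_i\|_A\|h_i\|_B<\infty$, normed by the infimum of the latter quantity.

\begin{theorem}\label{t2}
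Let $1\le q<\infty$ and $1<p_1,p_2<\infty$ satisfy $\frac1q=\frac1{p_1}+\frac1{p_2}$, and let $\om,\nu,\eta\in\DDD$ satisfy $\wh\eta^{\,1/q}\asymp\wh\om^{1/p_1}\wh\nu^{1/p_2}$. Then $A^q_\eta=A^{p_1}_\om\odot A^{p_2}_\nu$, with equivalent norms.
\end{theorem}

We turn to general $0<p,q<\infty$. Put $q_*=\max\{q,1\}$, $p_*=\max\{p,q_*\}$ and
\begin{equation}\label{param}
\frac1s=\frac1{q_*}-\frac1{p_*},\qquad \kappa=\frac1p-\frac1{p_*},\qquad
\Phi(r)=\frac{\wh\nu(r)^{1/q_*}}{\wh\om(r)^{1/p}(1-r)^\kappa}.
\end{equation}
Thus $1<s\le\infty$ and $\kappa\ge0$. For $n\in\N$ write
\begin{equation}\label{X}
\|G\|_X=\big\|(1-|z|)^n\Phi(|z|)G(z)\big\|_{L^s\left(\D,\frac{dA}{1-|z|}\right)},\qquad
\tau(f)=\sum_{i=0}^{n-1}|f^{(i)}(0)|.
\end{equation}
If $1<q<p$, the integral in \eqref{main} equals $\|f^{(n)}\|_X^s$, because $\frac sq=\frac p{p-q}=\frac sp+1$.

\begin{theorem}\label{t3}
Let $0<p,q<\infty$, $q\ne1$ and $\om,\nu\in\DDD$. There is an $N=N(\om,\nu,p,q)\in\N$ such that, for each fixed $n\ge N$,
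$$
\|h^\nu_f\|_{A^p_\om\to A^q_\nu}\asymp\|f^{(n)}\|_X+\tau(f),\quad f\in A^1_\nu.
$$
\end{theorem}

For $p\le q$ and $q>1$ we have $s=\infty$, and this is \cite[Theorem~3]{DRWW}. For $q<1<p$ we have $s=p'$, and for $q<1$ and $p\le1$ we have $s=\infty$. These two cases are \cite[Theorems~6 and~7]{DRWW}. The last statement involves the Bloch norm $\|h\|_\B=|h(0)|+\sup_{z\in\D}(1-|z|^2)|h'(z)|$.

\begin{theorem}\label{t4}
Let $0<p<\infty$, $q=1$ and $\om,\nu\in\DDD$. There is an $N=N(\om,\nu,p)\in\N$ such that, for each fixed $n\ge N$,
$$
\|h^\nu_f\|_{A^p_\om\to A^1_\nu}\asymp\sup_{\|h\|_\B\le1}\|hf^{(n)}\|_X+\tau(f),\quad f\in A^1_\nu.
$$
\end{theorem}

For $p>1$ this is the Bloch--Carleson condition of \cite[Theorem~4]{DRWW}. For $p\le1$ it is the logarithmic condition of \cite[Theorem~5]{DRWW}, since then $s=\infty$ and $\sup_{\|h\|_\B\le1}|h(z)|\asymp\log\frac e{1-|z|}$.

The method depends on both doubling conditions and on Blaschke products. It does not address one-sided doubling weights or the unit ball.

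\section{Passing to dyadic blocks}\label{sec:blocks}

The symbols $\|\cdot\|_p$ and $*$ refer to the unit circle $\T$ with normalized arc length. For $g(z)=\sum_k\wh g(k)z^k$ in $\Hol$, the means $M_p(r,g)=\|g(r\,\cdot)\|_p$ are non-decreasing in $r$. Blocks are indexed by the non-negative integers, and we set
$$
r_j=1-2^{-j},\qquad L_j=\lfloor2^{j-3}\rfloor.
$$
Fix a real $\psi\in C^\infty(\mathbb R)$ with $\psi=1$ on $(-\infty,\frac12]$ and $\psi=0$ on $[1,\infty)$, and define
$$
S_jg(z)=\sum_{k\ge0}\psi(2^{-j}k)\wh g(k)z^k,\qquad \Delta_0=S_0,\qquad \Delta_j=S_j-S_{j-1}\quad(j\ge1).
$$
Then $g=\sum_j\Delta_jg$ locally uniformly, and $S_{j+1}g$ has the same coefficients as $g$ up to the index $2^j$. The operator $\Delta_j$ multiplies the coefficients by those of a polynomial $W_j$. Here $W_0=1$, and for $j\ge1$ the frequencies of $W_j$ lie in $(2^{j-2},2^j)$. In particular, $z^{2L_j}$ divides $W_j$.

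We call a positive sequence $m=(m_k)_{k\ge0}$ \emph{tame} if $|\log(m_{k+1}/m_k)|\lesssim1/(k+1)$, and write $T_mg(z)=\sum_km_k\wh g(k)z^k$. Products and reciprocals of tame sequences are tame. For a trigonometric polynomial $K$ put
$$
\|K\|_{(j)}=\frac1{2\pi}\int_{-\pi}^\pi|K(e^{i\theta})|(1+2^j|\theta|)^{\frac14}\,d\theta\ge\|K\|_1.
$$
The extra factor in this integral matters only in Section~\ref{sec:one}.

\begin{lemma}\label{l:mult}
Let $1\le p\le\infty$ and $g\in\Hol$. Then $\|W_j\|_{(j)}\lesssim1$ and $\|S_jg\|_p\lesssim M_p(r_j,g)$. If $m$ is tame, then $\Delta_jT_mg=K_j*\Delta_jg$ for some $K_j$ with $\|K_j\|_{(j)}\lesssim m_{2^j}$, and
\begin{equation}\label{mult}
\|\Delta_jT_mg\|_p\asymp m_{2^j}\|\Delta_jg\|_p.
\end{equation}
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. For $j\ge1$ we use a classical argument of Bernstein. Suppose that $K$ has degree at most $2^{j+1}$ and that $|\wh K(k+1)-\wh K(k)|\le2^{-j}A$ for all $k\in\mathbb Z$. Then $|\wh K(k)|\lesssim A$, and Parseval's identity for $K$ and $(1-e^{i\theta})K$ gives
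$$
\int_{-\pi}^\pi|K(e^{i\theta})|^2(1+2^j|\theta|)^2\,d\theta\lesssim2^jA^2.
$$
Since $\int_{-\pi}^\pi(1+2^j|\theta|)^{-3/2}d\theta\lesssim2^{-j}$, the Cauchy--Schwarz inequality yields $\|K\|_{(j)}\lesssim A$.

This applies with $A\asymp1$ to $W_j$. It also applies with $A\asymp1$ to $\wh K(k)=\psi(2^{-j}|k|)r_j^{-|k|}$, for which $S_jg=K*g(r_j\,\cdot)$. If $m$ is tame, then $m_k\asymp m_{2^j}$ and $|m_{k+1}-m_k|\lesssim2^{-j}m_{2^j}$ for $2^{j-2}\le k\le2^j$. Let $\wh{K_j}$ agree with $m$ on this interval and decrease linearly to zero in $2^j$ steps on either side. Then we may take $A\asymp m_{2^j}$. This gives $\lesssim$ in \eqref{mult}, and the converse follows by using $1/m$.
\end{proof}

A positive sequence $a=(a_j)$ is called \emph{admissible} if, for some $C,\delta>0$,
$$
a_j\le Ca_{j+1}\quad\text{and}\quad a_k\le C2^{-\delta(k-j)}a_j,\qquad k\ge j\ge0.
$$
Products and positive powers of admissible sequences are admissible. If $\om\in\DDD$, then $(\wh\om(r_j))$ is admissible, because $r_{j+1}=\frac{1+r_j}2$ and $C_1\wh\om(r_{j+i})\le\wh\om(r_j)$ once $2^i\ge K$. We write
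$$
\|g\|_{p,a}=\big\|\big(a_jM_p(r_j,g)\big)_j\big\|_{\ell^p}.
$$
The term $j=0$ is at most a constant times the term $j=1$. We will often use Young's inequality in the form
\begin{equation}\label{young}
\Big\|\Big(\sum_k2^{-\delta|j-k|}x_k\Big)_j\Big\|_{\ell^p}\lesssim\|x\|_{\ell^p},\qquad 1\le p\le\infty,\quad\delta>0.
\end{equation}

\begin{lemma}\label{l:norm}
Let $0<p\le\infty$ and $g\in\Hol$, and let $a$ be admissible.
\begin{itemize}
\item[(i)] If $p<\infty$, $\om\in\DDD$ and $a_j=\wh\om(r_j)^{1/p}$, then $\|g\|_{A^p_\om}\asymp\|g\|_{p,a}$.
\item[(ii)] If $g=\sum_ku_k$ locally uniformly, with $u_k\in z^{L_k}H^\infty$, then $\|g\|_{p,a}\lesssim\|(a_k\|u_k\|_p)\|_{\ell^p}$.
\item[(iii)] If $p\ge1$, then $\|g\|_{p,a}\asymp\|(a_j\|\Delta_jg\|_p)\|_{\ell^p}$ and $\|(a_j\|S_{j+1}g\|_p)\|_{\ell^p}\lesssim\|g\|_{p,a}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Monotonicity of the means gives
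$$
\|g\|^p_{A^p_\om}\le2\sum_j\wh\om(r_j)M_p^p(r_{j+1},g)\lesssim\|g\|^p_{p,a}.
$$
Conversely, fix $i$ such that $\wh\om(r_{j+i})\le\frac12\wh\om(r_j)$ for all $j$. Then
$$
\wh\om(r_j)M_p^p(r_j,g)\le4\int_{r_j}^{r_{j+i}}M_p^p(r,g)\om(r)r\,dr,\quad j\ge1,
$$
and it remains to sum, as the intervals have bounded overlap.

(ii) We claim that
$$
a_jM_p(r_j,u_k)\le a_jr_j^{L_k}\|u_k\|_p\lesssim2^{-\delta|j-k|}a_k\|u_k\|_p,
$$
where $0^0=1$. For $j\ge k$ this is the decay of $a$. For $j<k$ it follows from $a_j\le C^{k-j}a_k$ and $r_j^{L_k}\le\exp(1-2^{k-j-3})$. If $p\ge1$, the triangle inequality and \eqref{young} finish the proof. If $p<1$, use $M_p^p(r_j,g)\le\sum_kM_p^p(r_j,u_k)$ and sum over $j$.

(iii) Lemma~\ref{l:mult} gives $\|S_jg\|_p+\|\Delta_jg\|_p\lesssim M_p(r_j,g)$. The remaining inequality is (ii) with $u_k=\Delta_kg$.
\end{proof}

Two multipliers will be needed. For $\nu\in\DDD$ put
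$$
v_j=\wh\nu(r_j),\qquad \sigma_k=\|z^k\|^2_{A^2_\nu}=2\int_0^1r^{2k+1}\nu(r)\,dr.
$$
For $n\in\N$ put $\rho_k=k!/(k-n)!$ if $k\ge n$, and $\rho_k=1$ if $k<n$. Clearly $\rho$ is tame and $\rho_{2^j}\asymp2^{jn}$.

\begin{lemma}\label{l:symbol}
\textup{(i)} The sequence $\sigma$ is tame, and $\sigma_{2^j}\asymp v_j$.

\textup{(ii)} Let $1\le s\le\infty$, and let $\Phi$ be any positive continuous function on $[0,1)$ with $\Phi(r)\asymp\Phi(r_j)$ for $r_j\le r\le r_{j+1}$. There is an $N\in\N$ such that $d_j=2^{-jn}\Phi(r_j)$ is admissible for each $n\ge N$. For such $n$ and all $G,f\in\Hol$, the quantities \eqref{X} satisfy $\|G\|_X\asymp\|G\|_{s,d}$ and
$$
\|f^{(n)}\|_X+\tau(f)\asymp\|T_\rho f\|_{s,d}\asymp\big\|\big(\Phi(r_j)\|\Delta_jf\|_s\big)\big\|_{\ell^s}.
$$
\end{lemma}

\begin{proof}
(i) Lemma~\ref{l:norm}(i) and (ii), with $p=2$ and the single term $u_j=z^{2^j}$, give
$$
\tfrac14v_{j+1}\le v_{j+1}r_{j+1}^{2^{j+1}}\lesssim\sigma_{2^j}\lesssim v_j.
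$$
Thus $\sigma_{2^j}\asymp v_j$. As $\sigma$ decreases, it follows that $\sigma_{\lfloor k/2\rfloor}\lesssim\sigma_{k+1}$. Since $r^k(1-r^2)\lesssim1/(k+1)$, we obtain
$$
0\le\sigma_k-\sigma_{k+1}\lesssim\frac{\sigma_{\lfloor k/2\rfloor}}{k+1}\lesssim\frac{\sigma_{k+1}}{k+1},
$$
and so $\sigma$ is tame.

(ii) Any $N$ with $2^N>\sup_j\Phi(r_{j+1})/\Phi(r_j)$ will do. Each annulus $r_j\le|z|<r_{j+1}$ has $\frac{dA}{1-|z|}$-measure comparable to $1$, so monotonicity of the means gives $\|G\|_X\asymp\|G\|_{s,d}$. Also $\|z^nG\|_{s,d}\asymp\|G\|_{s,d}$, because $r_j\ge\frac12$ for $j\ge1$. Now $T_\rho f=Q+z^nf^{(n)}$, where $Q=\sum_{k<n}\wh f(k)z^k$, and
$$
\|Q\|_{s,d}\lesssim\tau(f)\lesssim M_s(r_1,T_\rho f)\lesssim\|T_\rho f\|_{s,d}
$$
by Cauchy's estimates. This proves the first comparison. The second is Lemma~\ref{l:norm}(iii) combined with \eqref{mult}.
\end{proof}

The function $\Phi$ in \eqref{param} satisfies the hypothesis of (ii), and this determines $N$ in Theorems~\ref{t1}, \ref{t3} and~\ref{t4}. From now on $n\ge N$, $f\in A^1_\nu$ and $F=T_\sigma f$. Lemma~\ref{l:symbol} and \eqref{mult} show that
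\begin{equation}\label{cond}
\|f^{(n)}\|_X+\tau(f)\asymp\|x\|_{\ell^s},\qquad\text{where}\quad x_j=\frac{\Phi(r_j)}{v_j}\|\Delta_jF\|_s.
\end{equation}

It remains to move the operator to the circle. Write $\langle f,u\rangle_\nu=\int_\D f\overline u\,\nu\,dA$, and for a polynomial $u$ and $G\in\Hol$ write $\langle G,u\rangle=\sum_k\wh G(k)\overline{\wh u(k)}$. Polar coordinates give $\langle f,u\rangle_\nu=\langle F,u\rangle$ for polynomials $u$. Since $B^\nu_z(\zeta)=\sum_l(\overline z\zeta)^l/\sigma_l$, we have
\begin{equation}\label{coef}
h^\nu_f(g)(z)=\sum_{l\ge0}\frac{\langle f,\zeta^lg\rangle_\nu}{\sigma_l}z^l,\quad g\in H^\infty.
\end{equation}
The Fej\'er means of $g\in H^\infty$ converge to $g$ boundedly and pointwise in $\D$. By dominated convergence and Fatou's lemma, polynomials $g$ therefore suffice in the definition of $\|h^\nu_f\|$. For a polynomial $g$ put
$$
Hg=T_\sigma h^\nu_f(g)=\sum_{l\ge0}\langle F,\zeta^lg\rangle z^l.
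$$
Then, on $\T$,
\begin{equation}\label{para}
\Delta_jHg=\sum_{k\ge j-1}W_j*\big(\Delta_kF\,\overline{S_{k+1}g}\big),
\end{equation}
and only finitely many terms are non-zero. Indeed, $\Delta_kF$ has degree less than $2^k$. Hence, for $l\ge0$, the number $\langle\Delta_kF,\zeta^lg\rangle$ equals the $l$th Fourier coefficient of $\Delta_kF\,\overline{S_{k+1}g}$. It vanishes if $l\ge2^k$, and thus on the frequencies of $W_j$ if $k\le j-2$.

\section{Proof of Theorem~\ref{t1}}\label{sec:main}

Put $a_j=\wh\om(r_j)^{1/p}$ and $b_j=v_j^{1/q'}$, so that $x_j=\|\Delta_jF\|_s/(a_jb_j)$. By \eqref{cond}, we must show that $\|h^\nu_f\|\asymp\|x\|_{\ell^s}$.

\begin{proof}[Proof of sufficiency]
Let $g$ be a polynomial and $y_k=a_k\|S_{k+1}g\|_p$. Lemma~\ref{l:norm} gives $\|y\|_{\ell^p}\lesssim\|g\|_{A^p_\om}$. We apply \eqref{mult} with $m=\sigma$, then \eqref{para}, and then H\"older's inequality with $\frac1q=\frac1s+\frac1p$. This gives
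\begin{equation}\label{suff}
v_j^{1/q}\|\Delta_jh^\nu_f(g)\|_q\asymp\frac{\|\Delta_jHg\|_q}{b_j}
\lesssim\sum_{k\ge j-1}\frac{\|\Delta_kF\|_s\|S_{k+1}g\|_p}{b_j}
=\sum_{k\ge j-1}\frac{b_k}{b_j}x_ky_k.
\end{equation}
Since $b$ is admissible, $b_k/b_j\lesssim2^{-\delta|j-k|}$ in this sum. Lemma~\ref{l:norm}, \eqref{young} and H\"older's inequality for sequences now yield
\[
\|h^\nu_f(g)\|_{A^q_\nu}\lesssim\|(x_ky_k)\|_{\ell^q}\lesssim\|x\|_{\ell^s}\|g\|_{A^p_\om}.\qedhere
\]
\end{proof}

The converse rests on the observation described in the introduction.

\begin{lemma}\label{l:split}
Let $0<p_1,p_2<\infty$ and $\frac1t=\frac1{p_1}+\frac1{p_2}$, and let $a$ and $b$ be any admissible sequences. Let $u=\sum_ku_k$ be a finite sum in which $u_k$ is a polynomial divisible by $z^{2L_k}$. Then $u$ is an average of finitely many products $gh$ with $g,h\in H^\infty$ and
$$
\|g\|_{p_1,a}\|h\|_{p_2,b}\lesssim\big\|\big(a_kb_k\|u_k\|_t\big)\big\|_{\ell^t}.
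$$
\end{lemma}

\begin{proof}
Omit the terms that vanish identically. Write $a_kb_ku_k=z^{2L_k}I_kO_k$, where $I_k$ is a finite Blaschke product and $O_k$ is a polynomial without zeros in $\D$. For signs $\e_k=\pm1$ put
$$
g_\e=\sum_k\frac{\e_k}{a_k}z^{L_k}I_kO_k^{t/p_1},\qquad
h_\e=\sum_k\frac{\e_k}{b_k}z^{L_k}O_k^{t/p_2}.
$$
The average of $g_\e h_\e$ over all choices of signs is $u$, since the mixed terms cancel. By Lemma~\ref{l:norm}(ii), both $\|g_\e\|_{p_1,a}^{p_1}$ and $\|h_\e\|_{p_2,b}^{p_2}$ are at most a constant times $\sum_k\|O_k\|_t^t=\sum_k(a_kb_k\|u_k\|_t)^t$.
\end{proof}

\begin{proof}[Proof of necessity]
Assume $\|h^\nu_f\|<\infty$. If $g\in H^\infty$ and $h$ is a polynomial, then $\langle h^\nu_f(g),h\rangle_\nu=\langle f,gh\rangle_\nu$ by \eqref{coef}. Hence
\begin{equation}\label{form}
|\langle f,gh\rangle_\nu|\le\|h^\nu_f\|\,\|g\|_{A^p_\om}\|h\|_{A^{q'}_\nu}\asymp\|h^\nu_f\|\,\|g\|_{p,a}\|h\|_{q',b},
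\end{equation}
and Fej\'er means extend this to all $h\in H^\infty$.

Choose $\phi_k\in L^{s'}(\T)$ of norm one with $\int_\T\Delta_kF\,\overline{\phi_k}=\|\Delta_kF\|_s$. The polynomial $w_k=W_k*\phi_k$ is divisible by $z^{2L_k}$, and
\begin{equation}\label{test}
\|w_k\|_{s'}\lesssim1,\qquad\langle F,w_k\rangle=\|\Delta_kF\|_s.
\end{equation}
Let $c$ be a finitely supported non-negative sequence. Since $\frac1{s'}=\frac1p+\frac1{q'}$, Lemma~\ref{l:split} applies to $u=\sum_kc_kw_k/(a_kb_k)$ with $p_1=p$, $p_2=q'$ and $t=s'$. Averaging \eqref{form} over the resulting products gives
\begin{equation}\label{nec}
\sum_kc_kx_k=\langle f,u\rangle_\nu\lesssim\|h^\nu_f\|\,\|c\|_{\ell^{t}}.
\end{equation}
Taking the supremum over $c$, we conclude that $\|x\|_{\ell^s}\lesssim\|h^\nu_f\|$. Theorem~\ref{t1} is proved.
\end{proof}

\section{Proof of Theorem~\ref{t2}}

Put $a_j=\wh\om(r_j)^{1/p_1}$ and $b_j=\wh\nu(r_j)^{1/p_2}$. By Lemma~\ref{l:norm}(i), the norms of $A^{p_1}_\om$, $A^{p_2}_\nu$ and $A^q_\eta$ are comparable to $\|\cdot\|_{p_1,a}$, $\|\cdot\|_{p_2,b}$ and $\|\cdot\|_{q,ab}$. H\"older's inequality gives $\|gh\|_{q,ab}\le\|g\|_{p_1,a}\|h\|_{p_2,b}$, so the weak product embeds continuously in $A^q_\eta$.

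Conversely, let $u$ be a polynomial. Lemma~\ref{l:split} with $u_k=\Delta_ku$, together with Lemma~\ref{l:norm}(iii), gives a finite sum $u=\sum_ig_ih_i$ such that
$$
\sum_i\|g_i\|_{A^{p_1}_\om}\|h_i\|_{A^{p_2}_\nu}\lesssim\|u\|_{A^q_\eta}.
$$
Polynomials are dense in $A^q_\eta$ because $\eta$ is radial. Every $u\in A^q_\eta$ is therefore a series of polynomials whose norms add up to at most $2\|u\|_{A^q_\eta}$, and we apply the above to each term. \qed

\section{Proof of Theorem~\ref{t3}}\label{sec:other}

We use the notation \eqref{param}, allowing $q=1$ for the moment. Put
$$
a_j=\wh\om(r_j)^{1/p},\qquad b_j=v_j^{1-1/q_*},\qquad
e_j=\frac{\Phi(r_j)}{v_j}=\frac{2^{j\kappa}}{a_jb_j},\qquad \frac1t=\frac1p+1-\frac1{q_*},
$$
and $[G]=\|(e_j\|\Delta_jG\|_s)\|_{\ell^s}$ for $G\in\Hol$. By \eqref{cond}, the claim is that $\|h^\nu_f\|\asymp[F]=\|x\|_{\ell^s}$. If $p>q_*$, then $t=s'$ and $\kappa=0$. Otherwise $t\le1$, $s=\infty$ and $\kappa=\frac1t-1$. In both cases the $\ell^s$-norm is found by testing against finitely supported sequences in the unit ball of $\ell^t$. Two steps of Section~\ref{sec:main} need to be adjusted.

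First, $|g|^p$ is subharmonic, so its Poisson majorant gives $M_\infty^p(r_j,g)\lesssim2^jM_p^p(r_{j+1},g)$. Since $M_{p_*}^{p_*}\le M_\infty^{p_*-p}M_p^p$, it follows that $M_{p_*}(r_j,g)\lesssim2^{j\kappa}M_p(r_{j+1},g)$. By Lemmas~\ref{l:mult} and~\ref{l:norm}(i), the numbers $y_k=2^{-k\kappa}a_k\|S_{k+1}g\|_{p_*}$ thus satisfy
\begin{equation}\label{y}
\|y\|_{\ell^{p_*}}\le\|y\|_{\ell^p}\lesssim\|g\|_{A^p_\om}.
\end{equation}

Second, for each $G\in\Hol$ there are polynomials $w_k$, divisible by $z^{2L_k}$, such that
\begin{equation}\label{test2}
\|w_k\|_t\lesssim1,\qquad\langle G,w_k\rangle=2^{k\kappa}\|\Delta_kG\|_s.
\end{equation}
For $t>1$ they are constructed as in \eqref{test}. For $t\le1$, take a suitable unimodular multiple of $2^{k\kappa}W_k(\overline\zeta z)$, where $|\Delta_kG|$ attains its maximum on $\T$ at $\zeta$. To check the norm, fix an integer $M>1/t$. The $M$th differences of the coefficients of $W_k$ are $O(2^{-kM})$, and hence $|W_k(e^{i\theta})|\lesssim2^k(1+2^k|\theta|)^{-M}$ for $|\theta|\le\pi$. Integration gives $\|W_k\|_t\lesssim2^{k(1-1/t)}=2^{-k\kappa}$.

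For $q\le1$ we have $b_j=1$, $t=p$ and $\frac1s+\frac1{p_*}=1$, and these two facts imply
\begin{equation}\label{dual}
[G]\asymp\sup\big\{|\langle G,g\rangle|:g\text{ a polynomial},\ \|g\|_{A^p_\om}\le1\big\},\quad G\in\Hol.
\end{equation}
Indeed, $\gtrsim$ follows from $\langle G,g\rangle=\sum_k\langle\Delta_kG,S_{k+1}g\rangle$, H\"older's inequality and \eqref{y}. For $\lesssim$, test on $g=\sum_kc_kw_k/a_k$, which satisfies $\|g\|_{A^p_\om}\lesssim\|c\|_{\ell^p}$ by Lemma~\ref{l:norm}.

\begin{proof}[Proof of sufficiency]
For a polynomial $g$, the calculation \eqref{suff} with $p_*,q_*$ in place of $p,q$ reads
$$
v_j^{1/q_*}\|\Delta_jh^\nu_f(g)\|_{q_*}\lesssim\sum_{k\ge j-1}\frac{b_k}{b_j}x_ky_k.
$$
If $q>1$, we finish as in Section~\ref{sec:main}, using \eqref{y}. If $q<1$, the right-hand side is at most $\sum_kx_ky_k\lesssim[F]\|g\|_{A^p_\om}$. Lemma~\ref{l:norm}(i) and (ii), with $\|\cdot\|_q\le\|\cdot\|_1$, then give
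$$
\|h^\nu_f(g)\|^q_{A^q_\nu}\lesssim\sum_jv_j\|\Delta_jh^\nu_f(g)\|_1^q\lesssim[F]^q\|g\|^q_{A^p_\om}\sum_jv_j^{1-q}.
$$
The last series converges because $v$ is admissible.
\end{proof}

\begin{proof}[Proof of necessity]
If $q>1$, then $\frac1t=\frac1p+\frac1{q'}$, and the proof of \eqref{nec} applies with \eqref{test2}, for $G=F$, in place of \eqref{test}. If $q<1$, then \eqref{coef} gives
$$
|\langle F,g\rangle|=\sigma_0|h^\nu_f(g)(0)|\lesssim\|h^\nu_f(g)\|_{A^q_\nu}\le\|h^\nu_f\|\,\|g\|_{A^p_\om}
$$
for polynomials $g$, and we use \eqref{dual}. In either case $[F]\lesssim\|h^\nu_f\|$.
\end{proof}

\section{Proof of Theorem~\ref{t4}}\label{sec:one}

We keep the notation of Section~\ref{sec:other}, with $q=1$. As in the proof of \cite[Theorem~4]{DRWW}, the plan is to interchange the arguments of the Hankel form and to commute a Bloch function past a kernel. On blocks this gives both directions at once.

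Let $E$ be the set of polynomials $h$ with $\|h\|_\B\le1$. Lemma~\ref{l:symbol}(ii), with $s=\infty$, $\Phi=1$ and $n=1$, shows that $\|h\|_\B\asymp\sup_j\|\Delta_jh\|_\infty$. Consequently,
$$
\sum_j\|\Delta_jU\|_1\asymp\sup_{h\in E}|\langle U,h\rangle|,\quad U\in\Hol.
$$
Here $\gtrsim$ holds because $\langle\Delta_jU,\Delta_ih\rangle=0$ for $|i-j|>1$. For $\lesssim$, test on finite sums $\sum_jW_j*\phi_j$, where $|\phi_j|=1$ and $\overline{\phi_j}\Delta_jU=|\Delta_jU|$ on $\T$. These sums have uniformly bounded blocks.

For polynomials $g$ and $h$, Lemma~\ref{l:norm} and \eqref{mult} give $\|h^\nu_f(g)\|_{A^1_\nu}\asymp\sum_j\|\Delta_jHg\|_1$, while $\langle Hg,h\rangle=\langle F,gh\rangle=\langle Hh,g\rangle$. Therefore \eqref{dual} yields
\begin{equation}\label{left}
\|h^\nu_f\|\asymp\sup_{h\in E}\,[Hh].
\end{equation}
Next let $G=T_\rho f=Q+z^nf^{(n)}$ and $d$ be as in Lemma~\ref{l:symbol}(ii) and its proof. For $h\in E$ we have $M_\infty(r_j,h)\lesssim j+1$, and so $\|hQ\|_{s,d}\lesssim\tau(f)\lesssim\|G\|_{s,d}$. Fej\'er means do not increase the Bloch norm and converge locally uniformly. Hence
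\begin{equation}\label{right}
\sup_{\|h\|_\B\le1}\|hf^{(n)}\|_X+\tau(f)\asymp\sup_{h\in E}\|hG\|_{s,d}.
\end{equation}
The choice $h=1$ shows that both \eqref{left} and \eqref{right} dominate $[F]\asymp\|G\|_{s,d}$. We may thus assume $[F]<\infty$, and it suffices to prove that
\begin{equation}\label{goal}
[Hh]+[F]\asymp\|hG\|_{s,d}+[F],\quad h\in E.
\end{equation}

Fix $h\in E$ and write $h_j=S_jh$. Then $\|h_k-h_j\|_\infty\lesssim|k-j|$. Bernstein's inequality $\|(\Delta_kh)'\|_\infty\le2^k\|\Delta_kh\|_\infty$ gives
$$
|h_j(e^{i\theta}\zeta)-h_j(\zeta)|\lesssim\sum_{k\le j}\min\{1,2^k|\theta|\}\lesssim(2^j|\theta|)^{\frac14},\quad\zeta\in\T.
$$
By Minkowski's inequality, trigonometric polynomials $K$ and $u$ therefore satisfy
\begin{equation}\label{comm}
\|K*(h_ku)-h_j(K*u)\|_s\lesssim(1+|k-j|)\|K\|_{(j)}\|u\|_s,
\end{equation}
and the same holds with $\overline{h_k},\overline{h_j}$ in place of $h_k,h_j$.

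Apply this with $K=W_j$ to each term of \eqref{para}, and to the identity $\Delta_j(hG)=W_j*(h_{j+1}S_{j+1}G)$. We obtain
\begin{align*}
\|\Delta_jHh-\overline{h_j}\Delta_jF\|_s&\lesssim\sum_{k\ge j-1}(2+k-j)\|\Delta_kF\|_s,\\
\|\Delta_j(hG)-h_j\Delta_jG\|_s&\lesssim\|S_{j+1}G\|_s.
\end{align*}
Multiply the first line by $e_j$ and the second by $d_j$. The right-hand sides then have $\ell^s$-norm $O([F])$. For the first this follows from \eqref{young}, since $(1/e_j)$ is admissible, and for the second from Lemma~\ref{l:norm}(iii). Hence
\begin{equation}\label{two}
\begin{split}
[Hh]+[F]&\asymp\big\|\big(e_j\|h_j\Delta_jF\|_s\big)\big\|_{\ell^s}+[F],\\
\|hG\|_{s,d}+[F]&\asymp\big\|\big(d_j\|h_j\Delta_jG\|_s\big)\big\|_{\ell^s}+[F].
\end{split}
\end{equation}

Finally, $G=T_mF$ for the tame sequence $m=\rho/\sigma$, and $m_{2^j}\asymp2^{jn}/v_j=e_j/d_j$. By Lemma~\ref{l:mult}, each of $e_j\Delta_jF$ and $d_j\Delta_jG$ is the convolution of the other with some $K$ satisfying $\|K\|_{(j)}\lesssim1$. Both have $L^s$-norm comparable to $x_j$, so \eqref{comm} with $k=j$ gives
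$$
e_j\|h_j\Delta_jF\|_s+x_j\asymp d_j\|h_j\Delta_jG\|_s+x_j.
$$
The right-hand sides in \eqref{two} are thus comparable. This proves \eqref{goal} and the theorem. \qed

\begin{thebibliography}{99}

\bibitem{BL} A. Bonami and L. Luo, \emph{On Hankel operators between Bergman spaces on the unit ball}, Houston J. Math. 31 (2005).

\bibitem{DRWW} Y. Duan, J. R\"atty\"a, S. Wang and F. Wu, \emph{Two weight inequality for Hankel form on weighted Bergman spaces induced by doubling weights}, Adv. Math. 431 (2023); arXiv:2209.03092.

\bibitem{EP} S. Eskandari and A. Per\"al\"a, \emph{Hankel forms and measures on weighted Bergman spaces}, arXiv:2409.17709.

\bibitem{JPS} S. Janson, J. Peetre and S. Semmes, \emph{On the action of Hankel and Toeplitz operators on some function spaces}, Duke Math. J. 51 (1984).

\bibitem{KR} T. Korhonen and J. R\"atty\"a, \emph{Zero sequences, factorization and sampling measures for weighted Bergman spaces}, Math. Z. 291 (2019).

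\bibitem{LW} C. Li and K. Wang, \emph{Small Hankel operators on weighted Besov spaces over the polydisc}, arXiv:2611.03901.

\bibitem{LZ} S. Li and F. Zeng, \emph{Small Hankel operators on Bergman--Orlicz spaces with doubling weights}, arXiv:2612.10194.

\bibitem{MP} M. Mateljevi\'c and M. Pavlovi\'c, \emph{$L^p$-behaviour of the integral means of analytic functions}, Studia Math. 77 (1984).

\bibitem{PZ} J. Pau and R. Zhao, \emph{Weak factorization and Hankel forms for weighted Bergman spaces on the unit ball}, Math. Ann. 363 (2015); arXiv:1407.4632.

\bibitem{PR} J. A. Pel\'aez and J. R\"atty\"a, \emph{Generalized Hilbert operators on weighted Bergman spaces}, Adv. Math. 240 (2013).

\bibitem{PdR} J. A. Pel\'aez and E. de la Rosa, \emph{Littlewood--Paley inequalities for fractional derivative on Bergman spaces}, Ann. Fenn. Math. 47 (2022); arXiv:2109.12944.

\bibitem{Peller} V. V. Peller, \emph{Hankel Operators and Their Applications}, Springer, New York, 2003.

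\bibitem{Tent} \emph{Weak factorization and Hankel forms for holomorphic Hardy type tent spaces}, preprint, arXiv:2612.14473.

\end{thebibliography}

\end{document}
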